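\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vv}{\underline v}
\newcommand{\El}{E^{lin}}
\newcommand{\Ex}{\textup{(Ex)}}
\newcommand{\Non}{\textup{(Non)}}
\DeclareMathOperator{\sech}{sech}

\title[NLS ground states on starlike graphs]{Ground states for the NLS equation on a starlike graph with potentials: range of masses and sharp conditions at small mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimization at fixed mass of the focusing subcritical NLS energy on a finite graph with half-lines, $\delta$-interactions and an external potential. Cacciapuoti, Finco and Noja proved that a minimizer exists for small masses if the linear Hamiltonian has a negative ground state. We enlarge the known range of masses on every graph, and we show that the restriction on the mass can be dropped for all potentials exactly when the graph is a line or a half-line.

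For exponentially decaying potentials we then replace the spectral hypothesis by a necessary and sufficient condition. If the Hamiltonian is nonnegative, minimizers of small mass exist if and only if some reflection coefficient is positive at small imaginary momenta. The only exception is a system with two half-lines and perfect transmission at zero energy. There the answer depends on the power of the nonlinearity, and we give a separate criterion. For every compactly supported potential, minimizers exist either for all small masses or for none.
\end{abstract}

\maketitle

\section{Introduction}
On a noncompact metric graph a solitary wave can always move away along a half-line. The nonlinear Schr\"odinger equation (NLS) therefore has a state of least energy only if the rest of the graph is able to hold the wave. Whether it does depends on the topology, on the lengths of the edges and on the external forces, see \cite{AST1,AST2,CFN,C,AGS}.

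We work in the setting of Cacciapuoti, Finco and Noja \cite{CFN}. The equation is
\[
i\partial_t\Psi=H\Psi-|\Psi|^{2\mu}\Psi,\qquad 0<\mu<2,
\]
where $H$ is the selfadjoint operator on the graph $\GG$ with quadratic form
\[
\El[u]=\|u'\|^2+\int_\GG W|u|^2+\sum_{\vv}\alpha(\vv)|u(\vv)|^2,\qquad u\in H^1(\GG).
\]
The sum runs over the vertices, and $W$ and $\alpha$ are real. Set $p=2\mu+2$, $-E_0=\inf\sigma(H)$, and
\begin{equation}\label{min}
E[u]=\El[u]-\frac2p\|u\|_p^p,\qquad -\nu(m)=\inf\{E[u]:\ u\in H^1(\GG),\ \|u\|^2=m\}.
\end{equation}
A minimizer is a \emph{ground state} of mass $m$. For the free equation on the line the infimum is $-\nu_\RE(m)$, where
\[
\nu_\RE(m)=\gamma_\mu m^{1+\beta},\qquad \beta=\frac{2\mu}{2-\mu},\qquad\gamma_\mu>0.
\]
We use the following hypotheses. The first two are in force throughout.

\begin{assumption}\label{a:G}
$\GG$ is connected, it has finitely many edges, and $N\geq1$ of them, $e_1,\dots,e_N$, are half-lines.
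\end{assumption}
\begin{assumption}\label{a:W}
$W=W_+-W_-$ with $0\le W_+\in L^1+L^\infty$ and $0\le W_-\in L^r$ for some $r\in[1,\infty)$.
\end{assumption}
\begin{assumption}\label{a:exp}
$W\in L^1(\GG)$, and there is $\delta>0$ such that $\int_{e_j}e^{\delta x}|W|\,dx<\infty$ for all $j$.
\end{assumption}

The main theorem of \cite{CFN} gives a ground state for all small $m$ when $-E_0$ is a negative, simple and isolated eigenvalue (and $r\le 1+1/\mu$). Cacciapuoti \cite{C} showed that $E_0>0$ is enough and obtained the range $m<(E_0/\gamma_\mu)^{1/\beta}$. For continuous, compactly supported attractive potentials, Adami, Gallo and Spitzkopf \cite{AGS} proved existence for large masses too, and found graphs on which it fails at intermediate masses. We ask how far the two restrictions, small mass and $E_0>0$, are needed.

Our first result concerns the mass. Call \emph{width} of $\GG$ the least $n$ for which there is a continuous function $\xi:\GG\to\RE$, piecewise linear with slopes $\pm1$, that takes almost every value at most $n$ times. The distance from a vertex is such a function, so $n$ is finite. A line or a half-line has $n=1$, and a star graph has $n\le\lceil N/2\rceil$.

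\begin{theorem}\label{t:mass}
\begin{enumerate}[i)]
\item For every $m>0$ one has $\nu(m)\geq E_0m+n^{-\beta}\nu_\RE(m)$. If $E_0>0$, a ground state exists for
\[
0<m<m^*:=\Big(\frac{E_0}{(1-n^{-\beta})\gamma_\mu}\Big)^{1/\beta}.
\]
In particular $m^*=\infty$ if $\GG$ is a line or a half-line.
\item On every other graph there are strengths $\alpha$ and a bounded, compactly supported $W$ such that $E_0>0$ and, for some mass, no ground state exists.
\end{enumerate}
\end{theorem}

The range in i) is strictly larger than that of \cite{C} on every graph. For a single attractive $\delta$-vertex and $W=0$, existence for all masses on the line is in \cite{ANV}, and for its failure on star graphs we refer to \cite{ACFN}.

We turn to the hypothesis $E_0>0$. We say that
\begin{itemize}
\item[] \Ex\ holds if there is a ground state for every sufficiently small mass;
\item[] \Non\ holds if for every sufficiently small mass there is no ground state.
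\end{itemize}
Let Assumption \ref{a:exp} hold. Since $E_0>0$ implies \Ex, the case to be decided is $H\geq0$. We need some facts of linear theory, proved in Section \ref{s:lin}. Let $f_j(x,\ka)$ be the Jost solution of $-f''+Wf=-\ka^2f$ on $e_j$, which behaves like $e^{-\ka x}$ at infinity. For small $\ka>0$ there is exactly one solution of $(H+\ka^2)\psi=0$ which decays on $e_i$ for $i\neq j$ and has the form
\[
\psi=f_j(\cdot,-\ka)+R_j(\ka)f_j(\cdot,\ka)\quad\text{on }e_j .
\]
The \emph{reflection coefficient} $R_j$ extends analytically to $\ka=0$. We call $H\ge0$ \emph{resonant} if $Hh=0$ has a bounded solution $h\neq0$. Such a solution is unique up to a factor, can be taken positive, and has limits $c_j>0$ along the half-lines. One has
\begin{equation}\label{R0}
R_j(0)=\frac{2c_j^2}{c_1^2+\dots+c_N^2}-1\ \text{ if $H$ is resonant},\qquad R_j(0)=-1\ \text{ otherwise}.
\end{equation}
We call $H$ \emph{transparent} if it is resonant, $N=2$ and $c_1=c_2$.

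\begin{theorem}\label{t:small}
Let Assumption \ref{a:exp} hold, and let $H\geq0$ be not transparent. If for some $j$ one has $R_j(\ka)>0$ for all small $\ka>0$, then \Ex\ holds. Otherwise \Non\ holds.
\end{theorem}

The criterion is linear and does not involve $\mu$. By \eqref{R0}, a nonresonant $H\geq 0$ gives \Non. A resonant one, with $c_1=\max c_j$, gives \Ex\ if $c_1^2>\sum_{j\geq2}c_j^2$ and \Non\ if $c_1^2<\sum_{j\geq2}c_j^2$. For $N\geq3$ the theorem also settles the case of equality, even when $R_1$ vanishes identically. All positive values of the $c_j$ occur on every graph: take $\alpha=0$ and $W=h''/h$, with $h>0$ smooth and constant near each vertex and each end.

In the transparent case we normalize $c_1=c_2=1$. Let $\GG_\rho$ be the compact graph obtained by cutting the half-lines at $x=\rho>0$. Its \emph{resistance} $L_\rho$ is defined by $L_\rho^{-1}=\min\int_{\GG_\rho}h^2|\psi'|^2$, where $\psi$ equals $1$ at the cut on $e_1$ and $0$ at the cut on $e_2$. Set
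\begin{equation}\label{ell}
\ell_s=\lim_{\rho\to\infty}\Big(\int_{\GG_\rho}h^s-L_\rho\Big).
\end{equation}
If $W=0$ and $\alpha=0$, then $h=1$ and $\ell_2=\ell_p\geq0$, and a finer quantity is needed. Fix $\rho$, let $\Lambda$ be the length of $\GG_\rho$, let $L=L_\rho$, and let $\psi$ be the minimizer above. Let $T$ solve $-T''=1$ on $\GG_\rho$, with $T=0$ at the two cuts and Kirchhoff conditions elsewhere; $\int T$ is a torsional rigidity in the sense of \cite{MP}. Unless $\GG$ is a line we have $\Lambda>L$, and we put
\begin{equation}\label{D}
D=\frac{\Lambda^3}{12}-\int_{\GG_\rho}T-\frac{\Lambda L}{\Lambda-L}\,\eta^2,\qquad \eta=\int_{\GG_\rho}\psi-\frac\Lambda2 .
\end{equation}

\begin{theorem}\label{t:transp}
Let Assumption \ref{a:exp} hold, and let $H\geq0$ be transparent.
\begin{enumerate}[i)]
\item \Ex\ holds if $\ell_2<\max\{0,\ell_p\}$, and \Non\ holds if $\ell_2>\max\{0,\ell_p\}$.
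\item Suppose that $W=0$, $\alpha=0$ and $\GG$ is not a line. Then \Ex\ holds if $D<0$, and \Non\ holds if $D>0$.
\item If $W$ has compact support, one of \Ex\ and \Non\ always holds.
\end{enumerate}
\end{theorem}

For the Kirchhoff Laplacian, studied in \cite{AST1,AST2}, we thus get \Ex\ if $N=1$, \Non\ if $N\geq3$, and the test \eqref{D} if $N=2$. For example, a line with $q$ terminal edges of length $l$ attached at one point has $D=q(q^2-4)l^3/12$. This gives \Ex\ for $q=1$, in agreement with \cite{AST1}, and \Non\ for $q\geq3$.

On graphs without branching, existence at small mass implies existence at every mass.

\begin{corollary}\label{c:line}
Let $\GG$ be a line or a half-line and let Assumption \ref{a:exp} hold. The following are equivalent: \textup{a)} a ground state exists for every mass; \textup{b)} ground states exist for a sequence of masses tending to zero; \textup{c)} either $E_0>0$, or $H$ is nonnegative and resonant.
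\end{corollary}

Some comments on the scope of these results are in order. Exponential decay cannot be replaced by a slower rate (Remark \ref{r:decay}). In the transparent case the answer does depend on $\mu$, so that no linear criterion exists (Remark \ref{r:mu}). At the critical power $\mu=2$, the condition $E_0>0$ of \cite{C} is necessary as well as sufficient (Remark \ref{r:crit}). One case remains undecided under Assumption \ref{a:exp}: $H$ transparent, $\ell_2=\max\{0,\ell_p\}$, and $W$ not compactly supported. In Theorem \ref{t:transp} iii) the alternative is decided by the analytic system \eqref{system}, for which we have no closed formula beyond i) and ii). We do not claim that $m^*$ is optimal when $n\geq2$.

In Theorems \ref{t:mass}, \ref{t:small} and \ref{t:transp} i)--ii), existence comes with the compactness of all minimizing sequences. This is the variational input of the Cazenave--Lions argument \cite{CL} for the orbital stability of the set of ground states.

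We describe the proofs and the ideas they borrow. The bound in Theorem \ref{t:mass} comes from averaging a product of two trial functions over translations, a device of Lieb \cite{Lieb}. For the other results we pass from fixed mass to fixed frequency, by the relation between energy and action minimizers studied in \cite{DST}. A Liouville transformation then removes the potential from the half-lines. This yields an almost conserved quantity with a small \emph{relative} error, so that we keep control of a soliton arbitrarily far from the vertices. A link between reflection coefficients at imaginary momenta and nonlinear bound states was found on the line by Turner and Weinstein \cite{TW}, who construct branches of bound states from their zeros and poles. Here it is the sign of these coefficients that governs global minimization.

Section 2 contains the preliminaries and the linear theory. Section 3 gives the compactness lemma and the reduction to fixed frequency. Section 4 describes solutions of small amplitude, and Section 5 proves the main theorems. The letters $c$ and $C$ stand for positive constants which need not be the same at each occurrence.

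\section{Preliminaries}
\subsection{Quantum graphs}
Functions in $H^1(\GG)$ are continuous at the vertices, and $\|\cdot\|$ is the $L^2$-norm. Since $E[|u|]\le E[u]$, trial functions and solutions will be real. We recall from \cite{AST2} and \cite[Sec.~2]{CFN} that
\begin{equation}\label{GN}
\|u\|_\infty^2\le2\|u\|\|u'\|,\qquad \big|\El[u]-\|u'\|^2\big|\le\tfrac12\|u'\|^2+C\|u\|^2 .
\end{equation}
Hence $\nu(m)$ is finite and minimizing sequences are bounded in $H^1$.

Equations involving $H$ are understood locally and weakly. In particular the outgoing derivatives at $\vv$ add up to $\alpha(\vv)u(\vv)$. A nonnegative solution of a linear Schr\"odinger equation on a connected graph is either positive or identically zero, because at a zero all outgoing derivatives must vanish. If $h>0$ solves $Hh=0$ and $h,h'$ are bounded, an integration by parts gives
\begin{equation}\label{gsr}
\El[hw]=\int_\GG h^2|w'|^2,\qquad w\in H^1(\GG).
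\end{equation}

\subsection{Solitons}
For $\ka>0$ let
\[
\phi_\ka(x)=\big((\mu+1)\ka^2\big)^{\frac1{2\mu}}\sech^{\frac1\mu}(\mu\ka x),\qquad P_\ka=\|\phi_\ka\|_p^p,\qquad S_\ka=P_\ka^{1-2/p}.
\]
The following facts are classical \cite{Caz}. The positive $H^1$ solutions of $-u''+\ka^2u=u^{p-1}$ on a half-line are the translates of $\phi_\ka$. The mass $m(\ka)=\|\phi_\ka\|^2$ is an increasing bijection of $(0,\infty)$, and $\phi_\ka$ minimizes the free energy $E_\RE$ on the line at this mass. Moreover
\begin{equation}\label{sob}
\|f'\|^2+\ka^2\|f\|^2\geq S_\ka\|f\|_p^2,\qquad f\in H^1(\RE),
\end{equation}
and both sides equal $P_\ka$ for $f=\phi_\ka$. With $t=\tanh(\mu\ka a)$ one computes
\begin{equation}\label{tail}
\phi_\ka'(a)=-\ka t\phi_\ka(a),\quad \phi_\ka(a)^{2\mu}=(\mu+1)\ka^2(1-t^2),\quad\int_a^\infty\phi_\ka^p=P_\ka\Gamma(t),
\end{equation}
where
\begin{equation}\label{Gamma}
P_\ka\Gamma(t)=\frac{((\mu+1)\ka^2)^{1+1/\mu}}{\mu\ka}\int_t^1(1-s^2)^{1/\mu}ds .
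\end{equation}
The function $\Gamma$ does not depend on $\ka$. It decreases strictly from $1$ to $0$ on $[-1,1]$, and $\Gamma(t)+\Gamma(-t)=1$.

\subsection{The linear Hamiltonian near zero energy}\label{s:lin}
Let Assumption \ref{a:exp} hold. We move the origin of each half-line outwards, to a point $o_j$, so that $\int_0^\infty e^{\delta x}|W|$ is small on each new half-line. We still call it $e_j$, and we write $\KK$ for the remaining compact graph. This changes $R_j(\ka)$ only by a positive factor equal to $1$ at $\ka=0$.

For $|\ka|<\delta/4$ the Jost solution is $f_j=e^{-\ka x}g_j$, where
\[
g_j(x,\ka)=1+\int_x^\infty\frac{1-e^{-2\ka(s-x)}}{2\ka}W(s)g_j(s,\ka)\,ds .
\]
The kernel is bounded by $Ce^{\delta(s-x)}$. By iteration, $g_j$ and $g_j'$ are analytic in $\ka$, $|g_j-1|\le\frac12e^{-\delta x}$ and $|g_j'|\le Ce^{-\delta x}$. For real $\ka$ set
\[
r_j=\big(f_j(\cdot,\ka)f_j(\cdot,-\ka)\big)^{1/2}.
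\]
This function is even in $\ka$ and lies in $[\frac12,\frac32]$. The two factors have Wronskian $2\ka$, so $-r_j''+(W+\ka^2)r_j=\ka^2r_j^{-3}$. On $e_j$ we make the Liouville transformation
\begin{equation}\label{liou}
u(x)=r_j(x)U_j(y),\qquad y=\int_0^xr_j^{-2}.
\end{equation}
Write $Q_\ka[u]=\El[u]+\ka^2\|u\|^2$. An integration by parts gives
\begin{equation}\label{split}
Q_\ka[u]=q_\ka[u]+\sum_j\int_0^\infty(U_j'^2+\ka^2U_j^2)\,dy,\qquad \int_{e_j}|u|^p=\int_0^\infty b_j|U_j|^p\,dy,
\end{equation}
where $b_j=r_j^{p+2}$ and
\[
q_\ka[u]=\int_\KK\big(u'^2+(W+\ka^2)u^2\big)+\sum_{\vv}\alpha(\vv)u(\vv)^2-\sum_j\frac{r_j'(0)}{r_j(0)}u(o_j)^2 .
\]
As bounded forms on $H^1(\KK)$, the $q_\ka$ are analytic and even in $\ka$. In particular $q_\ka=q_0+O(\ka^2)$. Uniformly in $\ka$,
\begin{equation}\label{b}
b_j\geq c,\qquad |b_j(y)-1|\le Ce^{-\delta y/4}.
\end{equation}
For $u\in H^1(\KK)$ we put $X_j(u)=u(o_j)/r_j(0)$, which is the value $U_j(0)$.

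\begin{lemma}\label{l:lin}
Let $H\geq0$.
\begin{enumerate}[i)]
\item $q_0\geq0$, and $\ker q_0$ consists of the restrictions to $\KK$ of the bounded solutions of $Hh=0$. If these are not all zero, they are the multiples of one positive function, which has limits $c_j>0$.
\item $R_j$ is well defined for small $\ka>0$, is analytic at $0$, and satisfies \eqref{R0}.
\item For small $\ka>0$, one has $R_j(\ka)\le0$ if and only if
\begin{equation}\label{sign}
q_\ka[u]+\ka\sum_{i\neq j}X_i(u)^2-\ka X_j(u)^2\geq0\qquad\text{for all }u\in H^1(\KK).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\ka=0$ in \eqref{split}. The infimum of $\int U_j'^2$ at given $U_j(0)$ is zero, so $q_0\geq0$. A function $u$ solves $(H+\ka^2)u=0$ if and only if $U_j''=\ka^2U_j$ and
\begin{equation}\label{match}
q_\ka(u,w)=\sum_jU_j'(0)X_j(w)\qquad\text{for all }w\in H^1(\KK).
\end{equation}
For $\ka=0$ the solution is bounded exactly when all $U_j$ are constant, which identifies the kernel. If $0\ne u\in\ker q_0$, then $|u|\in\ker q_0$, so $u$ has no zeros. This proves i), with $c_j=X_j(h)$.

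Since $\KK$ is compact, $q_0$ is coercive on every closed subspace which meets its kernel trivially. So for small $\ka$ the form $q_\ka$ is coercive on the functions vanishing at all $o_j$. Therefore
\[
z\cdot M(\ka)z=\min\{q_\ka[u]:\ X_j(u)=z_j\text{ for all } j\}
\]
defines a symmetric matrix, analytic and even in $\ka$. We have $M(0)\geq0$, and $\ker M(0)$ is spanned by $(c_j)$ in the resonant case and is trivial otherwise. As $M(\ka)=M(0)+O(\ka^2)$, the matrix $M(\ka)+\ka$ is positive definite for small $\ka>0$. Also, $\ka(M(\ka)+\ka)^{-1}$ tends to the orthogonal projection on $\ker M(0)$ as $\ka\to0^+$.

By \eqref{match}, solutions on $\GG$ correspond to vectors $U=(U_j)$ with $U''=\ka^2U$ and $U'(0)=MU(0)$. Under \eqref{liou}, $f_j(\cdot,\pm\ka)$ becomes $\theta_j^{\pm1}e^{\mp\ka y}$, where $\theta_j^2=f_j(0,\ka)/f_j(0,-\ka)$. Solving the linear system we find a unique solution, and
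\[
R_j(\ka)=\theta_j^{-2}\Big(2\ka\big[(M(\ka)+\ka)^{-1}\big]_{jj}-1\Big).
\]
This function is meromorphic near $0$ and has the limit \eqref{R0} as $\ka\to0^+$, which proves ii). Finally, $1/[(M+\ka)^{-1}]_{jj}$ is the minimum of $z\cdot(M+\ka)z$ subject to $z_j=1$. Thus $R_j\le0$ if and only if this minimum is at least $2\ka$, which is \eqref{sign}.
\end{proof}

\section{Compactness lemma and reduction to fixed frequency}
The first lemma is the existence criterion of \cite{AST2,CFN,C}. We include a proof under our hypotheses.

\begin{lemma}\label{l:comp}
If $\nu(m)>\nu_\RE(m)$, every minimizing sequence for \eqref{min} is relatively compact in $H^1(\GG)$. Consequently a ground state exists as soon as some $u$ of mass $m$ has $E[u]\le-\nu_\RE(m)$.
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{scale}
E[u]\geq\frac{m'}mE\big[\sqrt{m/m'}\,u\big]\qquad\text{if }0<m'=\|u\|^2\le m .
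\end{equation}
Let $u_k\rightharpoonup u$ be a minimizing sequence, $m'=\|u\|^2$ and $w_k=u_k-u$. Then $\|w_k\|^2\to m-m'$, and $E[u_k]=E[u]+E[w_k]+o(1)$ by the Brezis--Lieb lemma. As $w_k\to0$ locally uniformly and $W_-\in L^r$, the vertex terms and $\int W_-|w_k|^2$ tend to zero. Multiply $w_k$ by a fixed cutoff with values in $[0,1]$, supported inside the half-lines and equal to $1$ outside a compact set. Regarding each piece as a function on $\RE$ and using the superadditivity of $\nu_\RE$, we get $\liminf E[w_k]\geq-\nu_\RE(m-m')$. With \eqref{scale},
\[
\nu(m)\le\frac{m'}m\nu(m)+\frac{m-m'}m\nu_\RE(m),
\]
so $m'=m$. Then $w_k\to0$ in $L^2\cap L^p$ and $\limsup E[w_k]\le0$. By \eqref{GN}, $w_k\to0$ in $H^1$. For the last assertion, either the given $u$ is a minimizer or $\nu(m)>\nu_\RE(m)$.
\end{proof}

Define the \emph{deficit}
\[
\Delta_\ka[u]=Q_\ka[u]-S_\ka\|u\|_p^2 .
\]
A \emph{low solution} at $\ka>0$ is a positive $u\in H^1(\GG)$ such that
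\[
(H+\ka^2)u=u^{p-1},\qquad\|u\|_p^p\le P_\ka .
\]
A low solution has $Q_\ka[u]=\|u\|_p^p$, hence $\Delta_\ka[u]\le0$. A \emph{small sequence} is a sequence of low solutions along which $\ka\to0$ and $\|u\|_\infty\to0$. We omit the index of such sequences.

\begin{lemma}\label{l:freq}
\begin{enumerate}[i)]
\item If $\Delta_\ka[u]\le0$ for some $u\neq0$, there is a ground state of mass $m=m(\ka)$. If the inequality is strict, then $\nu(m)>\nu_\RE(m)$.
\item Let $W\in L^1$. The modulus of a ground state of mass $m$ is a low solution at some $\ka$ with $\ka^2\geq\gamma_\mu m^\beta$.
\item Let $W\in L^1$ and $H\geq0$. If \Non\ fails, there is a small sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Normalize $u$ to have mass $m$. Then
\[
E[u]+\ka^2m\le\Delta_\ka[u]+\max_{s>0}\Big(S_\ka s^2-\frac2ps^p\Big)=\Delta_\ka[u]+\Big(1-\frac2p\Big)P_\ka .
\]
The last term equals $E_\RE[\phi_\ka]+\ka^2m$, so Lemma \ref{l:comp} applies.

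ii) Sending compactly supported functions to infinity along $e_1$ shows that $\nu(m)\geq\nu_\RE(m)$. The modulus $u$ of a ground state is a ground state. It solves $(H+\omega)u=u^{p-1}$ for some $\omega$, so it is positive, and
\begin{equation}\label{omega}
\omega m=\|u\|_p^p-\El[u]\geq-E[u]\geq\nu_\RE(m).
\end{equation}
Put $\ka=\sqrt\omega$ and choose $s>0$ such that $s\phi_\ka$ has mass $m$. Then
\[
\Big(1-\frac2p\Big)\|u\|_p^p=E[u]+\ka^2m\le E_\RE[s\phi_\ka]+\ka^2m=\Big(s^2-\frac2ps^p\Big)P_\ka\le\Big(1-\frac2p\Big)P_\ka .
\]

iii) For a ground state, $E[u]<0$ and \eqref{GN} give $\|u\|_\infty^4\le Cm^2(1+\|u\|_\infty^{2\mu})$. So $\|u\|_\infty\to0$ as $m\to0$. By \eqref{omega} and $H\geq0$, $\ka^2\le\|u\|_\infty^{2\mu}$.
\end{proof}

\section{Analysis of small solutions}
In this section Assumption \ref{a:exp} holds and $H\geq0$. We first show that the identities \eqref{tail} survive on the half-lines, up to small errors.

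\begin{lemma}\label{l:half}
Let $b$ satisfy \eqref{b}, and let $0<U\in H^1(\RE_+)$ solve $-U''+\ka^2U=bU^{p-1}$. Put $\tau=-U'/(\ka U)$. If $\ka$ and $\|U\|_\infty$ are small enough, then $|\tau|<1$ and
\begin{gather}
1-\tau(y)^2=\frac{U(y)^{2\mu}}{(\mu+1)\ka^2}\big(1+O(\ka)\big)\qquad\text{for all }y\geq0,\label{first}\\
\int_0^\infty bU^p=P_\ka\big(\Gamma(\tau(0))+O(\ka)\big).\label{norm}
\end{gather}
The constants depend only on $\mu$ and on those in \eqref{b}.
\end{lemma}
\begin{proof}
The hypotheses are preserved by the shifts $y\mapsto y+y_0$, $y_0\ge0$, so it suffices to prove \eqref{first} at $y=0$. Set $X=U(0)$, $Y=|U'(0)|$ and $A=\ka X+Y$. Both $U$ and $U'$ vanish at infinity, and $Y$ is small because $U$ and $U''$ are uniformly small.

By the equation, $e^{-\ka y}(U'+\ka U)$ decreases to zero. Hence $0<U'+\ka U\le Ae^{\ka y}$. Integration gives $U\le Xe^{-\ka y}+A\ka^{-1}\sinh\ka y$, and therefore
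\[
U\le(X+Ay)e^{\ka y},\qquad|U'|\le2Ae^{\ka y}.
\]
Multiply the equation by $2U'$ and integrate. For $p\ka<\delta/8$ we obtain
\[
Y^2-\ka^2X^2+\frac2pX^p=2\int_0^\infty(b-1)U^{p-1}U'=O\big((X+Y)^{p-1}(\ka X+Y)\big).
\]
If $Y\geq X$ this implies $Y^2\le\ka^2Y^2+CY^p$, which is impossible. So $z=Y/X<1$, and
\[
z^2-\ka^2+\frac2pX^{2\mu}=O\big(X^{2\mu}(\ka+z)\big).
\]
It follows first that $z$ is small. The right side is then smaller than $X^{2\mu}/p$, so $z<\ka$. This proves $|\tau|<1$ and \eqref{first}. In particular $U^{2\mu}\le C\ka^2$.

Since $U\to0$, \eqref{first} shows that $\tau\to1$ at infinity. The equation gives $\tau'=bU^{2\mu}/\ka-\ka(1-\tau^2)$. By \eqref{Gamma} and \eqref{first},
\[
-P_\ka\frac{d}{dy}\Gamma(\tau)=U^p\Big(b+\frac{b-1}\mu+O(\ka)\Big).
\]
We integrate and use $\int|b-1|U^p\le C\ka^{2+2/\mu}\le C\ka P_\ka$ to get \eqref{norm}.
\end{proof}

Along a small sequence the lemma applies to each $U_j$. We write $X_j=U_j(0)$ and $\tau_j=-U_j'(0)/(\ka X_j)$. By \eqref{split}, the equation on $\KK$ reads
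\begin{equation}\label{core}
q_\ka(u,w)=\int_\KK u^{p-1}w-\ka\sum_j\tau_jX_j\,X_j(w),\qquad w\in H^1(\KK).
\end{equation}

\begin{lemma}\label{l:limit}
If a small sequence exists, then $H$ is resonant. Along a subsequence there are numbers $\ve>0$ such that
\[
u/\ve\to h\ \text{ in }H^1(\KK),\qquad\frac{\ve^{2\mu}}{(\mu+1)\ka^2}\to\sigma\in[0,\infty),\qquad\tau_j\to t_j\in[-1,1],
\]
and
\begin{equation}\label{limit}
1-t_j^2=\sigma c_j^{2\mu},\qquad\sum_jc_j^2t_j=0,\qquad\sum_j\Gamma(t_j)=\lim\frac{\|u\|_p^p}{P_\ka}\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Taking $w=u$ in \eqref{core} gives $q_0[u]=o(\|u\|_{H^1(\KK)}^2)$. Since $q_0$ is coercive on a complement of its kernel, the kernel is nontrivial and $u=\ve(h+o(1))$ in $H^1(\KK)$ for suitable $\ve>0$. Thus $X_j/\ve\to c_j$. Now \eqref{first} gives $\ve^{2\mu}=O(\ka^2)$ and, along a subsequence, the first relation in \eqref{limit}.

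Take $w=h$ in \eqref{core}. The left side and the integral are $O(\ka^2\ve)$, and division by $\ka\ve$ gives the second relation. The third follows from \eqref{norm}, since $\int_\KK u^p=O(\ka P_\ka)$.
\end{proof}

\section{Main theorems}

\begin{proof}[Proof of Theorem \ref{t:mass}]
i) Let $\xi$ realize the width, let $\varphi$ be the soliton of mass $m/n$, and let $w\in H^1(\GG)$ be real with $\|w\|=1$. For $a\in\RE$ set
\[
u_a=w\,\varphi(\xi-a),\qquad V_a=\varphi(\xi-a)^{2\mu}.
\]
By the choice of $\xi$, $\int_\GG V_a^{(\mu+1)/\mu}\le n\|\varphi\|_p^p$. Young's inequality then gives, for every $u$,
\[
E[u]\le\El[u]-\int_\GG V_a|u|^2+\frac{n\mu}{\mu+1}\|\varphi\|_p^p .
\]
With $u=\sqrt m\,u_a/\|u_a\|$ this becomes
\[
-\nu(m)\|u_a\|^2\le m\Big(\El[u_a]-\int_\GG V_au_a^2\Big)+\frac{n\mu}{\mu+1}\|\varphi\|_p^p\|u_a\|^2 .
\]
We integrate over $a\in\RE$. Since $|\xi'|=1$ and $\int\varphi\varphi'=0$,
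\[
\int\|u_a\|^2da=\frac mn,\quad\int\El[u_a]\,da=\frac mn\El[w]+\|\varphi'\|^2,\quad\iint V_au_a^2=\|\varphi\|_p^p .
\]
Hence $-\nu(m)\le m\El[w]+nE_\RE[\varphi]=m\El[w]-n^{-\beta}\nu_\RE(m)$. The infimum over $w$ gives the stated bound. For $m<m^*$ it implies $\nu(m)>\nu_\RE(m)$, and Lemma \ref{l:comp} applies.

ii) We work at mass $1$. Consider any noncompact graph with $W\geq0$ and with all strengths nonnegative, except possibly one which is at least $-1$. If $\|u\|=1$ and $E[u]\le0$, then $\|u\|_\infty^4\le4(\|u\|_\infty^2+\|u\|_\infty^{2\mu})$ by \eqref{GN}. So $\|u\|_\infty\le B$, with $B$ depending only on $\mu$.

Take first a star with $d$ half-lines, $W=0$ and strength $\alpha\geq-1$. Suppose it has a ground state of mass $1$. By Lemma \ref{l:freq} and \eqref{omega} there is a low solution with $\gamma_\mu\le\ka^2\le B^2+B^{2\mu}$. On the edges it equals $\phi_\ka(x+a_j)$, all $|a_j|$ coincide, and
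\[
\alpha=-\ka\sum_j\tanh(\mu\ka a_j).
\]
This is impossible if $\alpha$ is large. It is also impossible if $d\geq3$ and $\alpha=-\ve$ with $\ve>0$ small. Indeed, some $a_j$ is then positive. If another were negative, these two edges alone would contribute $P_\ka$ to $\|u\|_p^p$. So all $a_j$ are equal, and $\|u\|_p^p=d\,\Gamma(\ve/(d\ka))P_\ka>P_\ka$ for small $\ve$. For these two kinds of star, Lemma \ref{l:comp} and \eqref{scale} yield
\begin{equation}\label{star}
E[w]>-\gamma_\mu\|w\|^2\qquad\text{whenever }0<\|w\|\le1 .
\end{equation}

If $\GG$ is neither a line nor a half-line, it has a vertex $\vv_0$ of degree $d\geq3$. Put $\alpha(\vv_0)=-\ve$ and take the other strengths large, so that \eqref{star} holds on the star with the degree and strength of each vertex. The scaling $u\mapsto\lambda^{1/\mu}u(\lambda\,\cdot)$ shows that the claim is invariant under dilations of $\GG$. So we may suppose that all bounded edges are longer than $2l+2$, where $l>d/\ve$. Let $W=1+B^{2\mu}$ on the middle interval of length $2$ of each bounded edge, and $W=0$ elsewhere. The function $(1-\operatorname{dist}(\cdot,\vv_0)/l)_+$ has $\El=d/l-\ve<0$, so $E_0>0$.

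Suppose $u$ is a ground state of mass $1$. Then $E[u]\le-\gamma_\mu$ and $\|u\|_\infty\le B$. On each middle interval, with coordinate $x\in[0,2]$, split $u$ into $u\cos(\pi x/4)$ and $u\sin(\pi x/4)$. After extension by zero we get a function $w_{\vv}$ on the star of each vertex, with $\sum\|w_{\vv}\|^2=1$. The splitting raises the kinetic energy density by $(\pi/4)^2|u|^2$ and the nonlinear one by at most $B^{2\mu}|u|^2$. Both are compensated by the removal of $W$. By \eqref{star}, $E[u]\geq\sum E[w_{\vv}]>-\gamma_\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
Fix a small $\ka>0$ with $R_j(\ka)>0$. By Lemma \ref{l:lin} there is $w\in H^1(\KK)$ violating \eqref{sign}. Since $M+\ka>0$ we have $X_j(w)\ne0$, so we may assume
\[
X_j(w)=1,\qquad\lambda:=q_\ka[w]+\ka\sum_{i\neq j}X_i(w)^2<\ka .
\]
Let $a\to+\infty$ and $\ve=\phi_\ka(a)$. Define $u=\ve w$ on $\KK$, $U_i=\ve X_i(w)e^{-\ka y}$ for $i\neq j$, and $U_j=\phi_\ka(y-a)$. By \eqref{split},
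\[
Q_\ka[u]=P_\ka+(\lambda-\ka+o(1))\ve^2 .
\]
As $U_j\le\ve e^{\ka y}$ and $p\ka<\delta/4$, \eqref{b} gives $\|u\|_p^p=P_\ka+O(\ve^p)$. So $\Delta_\ka[u]<0$ for large $a$, and there is a ground state of mass $m(\ka)$. This proves the first assertion.

If its hypothesis fails, analyticity implies $R_j(\ka)\le0$ for all $j$ and all small $\ka>0$. Suppose that \Non\ fails, and take a small sequence as in Lemma \ref{l:limit}. Then $H$ is resonant. Let $c_1=\max c_j$. From \eqref{R0},
\begin{equation}\label{nodom}
c_1^2\le\sum_{j\geq2}c_j^2 .
\end{equation}
Since $H$ is not transparent, this forces $N\geq3$.

\emph{Case $\sigma>0$.} All $\Gamma(t_j)$ are positive. Hence $\Gamma(t_1)+\Gamma(t_j)<1$ for $j\geq2$, that is, $t_j>-t_1$. Also $|t_j|\geq|t_1|$ by \eqref{limit}. Together these give $t_j>0$ for $j\geq2$. If $t_1\geq0$, then $\sum c_j^2t_j>0$. If $t_1<0$, then
\[
\sum_jc_j^2t_j>|t_1|\Big(\sum_{j\geq2}c_j^2-c_1^2\Big)\geq0
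\]
by \eqref{nodom}. Both contradict \eqref{limit}.

\emph{Case $\sigma=0$.} Now each $t_j$ is $\pm1$. By \eqref{limit} exactly one of them is $-1$, and the corresponding $c_j^2$ is the sum of the others. So $t_1=-1$ and $c_1^2=\sum_{j\geq2}c_j^2$. This sum has at least two terms, hence $c_1^p>\sum_{j\geq2}c_j^p$. By \eqref{first},
\[
\ka(1-|\tau_j|)X_j^2=\frac{\ve^p}{p\ka}\big(c_j^p+o(1)\big).
\]
We apply \eqref{sign} with $j=1$ to $u$, and compute $q_\ka[u]$ from \eqref{core}:
\[
0\le\int_\KK u^p+\ka\sum_{j\geq2}(1-\tau_j)X_j^2-\ka(1+\tau_1)X_1^2=\frac{\ve^p}{p\ka}\Big(\sum_{j\geq2}c_j^p-c_1^p+o(1)\Big).
\]
The right side is eventually negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:transp}]
i) Here we use \eqref{liou} with $\ka=0$, so that $r_j=h$, and we call $V_j$ the transform of $u$ on $e_j$. Let $L$ be the resistance of $\KK$. Resistances in series add, so the limit \eqref{ell} exists and
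\[
\ell_s=\int_\KK h^s-L+\sum_{j=1,2}\int_0^\infty(h^{s+2}-1)\,dy .
\]
Consider a family of pairs $u\in H^1(\GG)$, $\tilde u\in H^1(\RE)$, with $\ka\to0$, such that $\tilde u(y)=V_1(y)$ and $\tilde u(-L-y)=V_2(y)$ for $y\geq0$. Suppose that for some $\ve>0$ and $\sigma\geq0$
\begin{equation}\label{hyp}
\begin{gathered}
\frac{u}{\ve h}\to1,\quad\frac{\tilde u}\ve\to1\quad\text{locally uniformly},\qquad|V_j|\le C\ve e^{C\ka y},\\
\frac{\ve^{2\mu}}{(\mu+1)\ka^2}\to\sigma,\qquad\frac{\|u\|_p^p}{P_\ka}\to1 .
\end{gathered}
\end{equation}
The first line and dominated convergence give $\|u\|_s^s=\|\tilde u\|_s^s+\ve^s(\ell_s+o(1))$ for $s=2,p$. Since $\ve^p=o(P_\ka)$, it follows that
\[
S_\ka\|u\|_p^2=S_\ka\|\tilde u\|_p^2+\tfrac2p\ve^p(\ell_p+o(1)).
\]
Write $\Delta_\ka^\RE$ for the deficit on the free line, which is nonnegative by \eqref{sob}. We conclude that
\begin{equation}\label{deficit}
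\Delta_\ka[u]=\Delta_\ka^\RE[\tilde u]+\big(\El[u]-\|\tilde u'\|^2\big)+\ka^2\ve^2\big(\ell_2-\sigma\ell_p+o(1)\big).
\end{equation}
By \eqref{gsr}, the middle term equals $\int_\KK h^2|(u/h)'|^2-\int_{-L}^0|\tilde u'|^2$.

Suppose $\ell_2<\max\{0,\ell_p\}$. Choose $t\in(-1,1)$ such that $\sigma=1-t^2$ satisfies $\ell_2<\sigma\ell_p$. Define $\xi=y$ on $e_1$ and $\xi=-L-y$ on $e_2$, and extend it to $\KK$ by minimizing $\int_\KK h^2\xi'^2$. The minimum is $L$. Take
\[
u=h\,\phi_\ka(\xi+a),\qquad\tilde u=\phi_\ka(\cdot+a),\qquad\tanh(\mu\ka a)=t,\qquad\ve=\phi_\ka(a).
\]
Then \eqref{hyp} holds and $\Delta_\ka^\RE[\tilde u]=0$. On bounded sets $\tilde u'=-\ka\ve(t+o(1))$, so the middle term in \eqref{deficit} is $o(\ka^2\ve^2)$. Thus $\Delta_\ka[u]<0$ for all small $\ka$, and \Ex\ holds.

Next take a small sequence as in Lemma \ref{l:limit}, and let $\tilde u$ be affine on $[-L,0]$. By \eqref{limit}, $t_1=-t_2$, $\sigma=1-t_1^2$ and $\|u\|_p^p/P_\ka\to1$. Lemma \ref{l:half} gives $e^{-\ka y}\le U_j/X_j\le e^{\ka y}$, which implies the remaining conditions in \eqref{hyp}. The middle term in \eqref{deficit} is nonnegative by the definition of $L$. As $\Delta_\ka[u]\le0$, we obtain
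\begin{equation}\label{nec}
\ell_2\le\sigma\ell_p,\qquad0\le\sigma\le1 .
\end{equation}
This is impossible if $\ell_2>\max\{0,\ell_p\}$, and then \Non\ holds.

\medskip
ii) Take $\KK=\GG_\rho$. Put $\ve_0=\phi_\ka(0)$ and write $\phi_\ka=\ve_0(1+\mu\ka^2\Phi)$. The function $\Phi$ is even, $\Phi(0)=0$, and $\Phi''=-1+o(1)$ uniformly on intervals where $\ka x=o(1)$. Set
\[
d=-\frac{L\eta}{\Lambda-L},\qquad A_{1,2}=\frac\Lambda2\pm d,\qquad w_*=T-\frac{A_1^2}2\psi-\frac{A_2^2}2(1-\psi).
\]
Consider functions in $H^1(\GG)$ of the form
\begin{equation}\label{form}
u=\phi_\ka(x+a_j)\ \text{ on }e_j,\qquad u=\ve_0(1+\mu\ka^2w)\ \text{ on }\KK,
\end{equation}
with $a_j\to A_j$ and $w\to w_*$ in $H^1(\KK)$ as $\ka\to0$. The function $\ka^2s^2-\frac2ps^p$ vanishes at $s=\ve_0$ and has derivative $-2\mu\ka^2\ve_0$ there. Since $\KK$ takes the place of the interval $[-a_2,a_1]$ of the soliton,
\begin{equation}\label{action}
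\frac{Q_\ka[u]-\frac2p\|u\|_p^p-(1-\frac2p)P_\ka}{\mu^2\ka^4\ve_0^2}\longrightarrow\int_\KK(w_*'^2-2w_*)-\int_{-A_2}^{A_1}2x^2dx=D .
\end{equation}
To check the last equality, use $\int T'^2=\int T$, $\int T'\psi'=0$ and $\int\psi'^2=1/L$. The two integrals are then
\[
-\int_\KK T+\frac{\Lambda^2d^2}L+\Lambda\Big(\frac{\Lambda^2}4+d^2\Big)+2\Lambda d\eta\qquad\text{and}\qquad\frac{\Lambda^3}6+2\Lambda d^2,
\]
and their difference is \eqref{D}.

Let $D<0$. Choose $a_j=A_j$ and $w=T+\Phi(A_1)\psi+\Phi(A_2)(1-\psi)$. Since $A_1+A_2=\Lambda$, we have $\|u\|_p^p-P_\ka=O(\ka^4\ve_0^2)$, while $P_\ka=c\ka\ve_0^2$. So $\Delta_\ka[u]$ differs from the numerator in \eqref{action} by $O(\ka^7\ve_0^2)$. It is negative for all small $\ka$, and \Ex\ holds.

Conversely, take a small sequence as in Lemma \ref{l:limit}. It has the form \eqref{form} for some $a_j$ and $w$, and we show that these converge as required. Since $\ell_2=\ell_p=\Lambda-L>0$, \eqref{nec} gives $\sigma=1$. Hence $\ka a_j\to0$ and $u/\ve_0\to1$ uniformly on $\KK$. The equation becomes
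\[
\int_\KK w'g'=\int_\KK(1+o(1))g+\sum_j\Phi'(a_j)g(o_j),\qquad g\in H^1(\KK),
\]
with $o(1)$ uniform on $\KK$, and $w(o_j)=\Phi(a_j)$. The choice $g=1$ gives $-\int_{-a_2}^{a_1}\Phi''\to\Lambda$, so $a_1+a_2\to\Lambda$. The choice $g=\psi$ gives
\[
\frac{\Phi(a_1)-\Phi(a_2)}L=\frac\Lambda2+\eta+\Phi'(a_1)+o(1).
\]
Integrating $\Phi'(x)=-x(1+o(1))$ from $|a_2|$ to $|a_1|$, we find $\Phi(a_1)-\Phi(a_2)=-\frac12(a_1^2-a_2^2)(1+o(1))$. So $d_\ka=(a_1-a_2)/2$ satisfies
\[
(1-\Lambda/L)\,d_\ka=\eta+o(1+|d_\ka|).
\]
Therefore $d_\ka\to d$, $a_j\to A_j$ and $w\to w_*$. For a low solution the numerator in \eqref{action} is $(1-\frac2p)(\|u\|_p^p-P_\ka)\le0$. Thus $D\le0$, and \Non\ holds when $D>0$.

\medskip
iii) Choose $\KK$ containing the support of $W$, so that $r_j=1$ and $h(o_j)=1$. For $(\omega,z,Z)$ near $(0,0,1)$ consider on $\KK$ the problem
\[
(H+\omega)w=zw^{p-1},\qquad w(o_1)=1,\qquad w(o_2)=Z .
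\]
The map $w\mapsto w^{p-1}$ is analytic near $h>0$ in $H^1(\KK)$, and $q_0$ is coercive on the functions vanishing at $o_1,o_2$. By the implicit function theorem there is a unique solution near $h$, and it is positive and analytic in the parameters. Its derivatives $\partial_jw$ at $o_j$, taken in the direction of $e_j$, are analytic as well. We substitute
\[
\omega=\ka^2,\qquad z=(\mu+1)\ka^2(1-t^2),\qquad Z=Z(t,\zeta):=(\cosh\zeta-t\sinh\zeta)^{-1/\mu}.
\]
For small $\ka_1>0$ let $\mathcal Z$ be the set of $(\ka,t,\zeta)\in(0,\ka_1)\times(-1,1)\times(-\ka_1,\ka_1)$ such that
\begin{equation}\label{system}
\partial_1w=-\ka t,\qquad\partial_2w=\mu\ka\,\partial_\zeta Z(t,\zeta),\qquad\mu\ka\int_\KK w^p\le\int_0^\zeta Z(t,s)^p\,ds .
\end{equation}
Define $a_1,a_2$ by $t=\tanh(\mu\ka a_1)$ and $\zeta=\mu\ka(a_1+a_2)$. Then $\phi_\ka(x+a_2)=\phi_\ka(a_1)Z(t,\zeta+\mu\ka x)$. So \eqref{system} says exactly that the function equal to $\phi_\ka(a_1)w$ on $\KK$ and to $\phi_\ka(x+a_j)$ on $e_j$ is a low solution.

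A small sequence as in Lemma \ref{l:limit} is eventually of this form. Indeed, it equals $\phi_\ka(x+a_j)$ on $e_j$ and $u/u(o_1)\to h$ in $H^1(\KK)$, so we only need $\zeta\to0$. We have $u(o_2)/u(o_1)\to1$, and $\cosh(s+s')\geq\cosh s\cosh s'$ for $s,s'\geq0$. Hence $\ka(|a_1|-|a_2|)\to0$, which settles the terms with $a_1a_2\le0$. For the other terms, $\tau_1+\tau_2\to0$ forces $\ka a_1\to0$ and $\ka a_2\to0$.

All functions in \eqref{system} are analytic in a neighbourhood of the closed box. Thus $\mathcal Z$ is a relatively compact semianalytic set, and such a set has finitely many connected components \cite[Cor.~2.7]{BM}. Its projection on the $\ka$-axis is therefore a finite union of points and intervals. If the projection contains an interval $(0,\ka_2)$, then \Ex\ holds by Lemma \ref{l:freq} i). Otherwise it is disjoint from such an interval, there is no small sequence, and \Non\ holds.
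\end{proof}

\begin{proof}[Proof of Corollary \ref{c:line}]
Clearly a) implies b). By Theorem \ref{t:small} and \eqref{R0}, b) implies c). If $E_0>0$, then a) follows from Theorem \ref{t:mass}. It remains to treat a resonant $H\geq0$. View $\GG$ as a subset of $\RE$, fix any $\ka>0$, and put $\varphi_a=\phi_\ka(\cdot-a)$ and $u_a=h\varphi_a$. By \eqref{gsr} and the soliton equation,
\[
Q_\ka[u_a]-\int_\GG\varphi_a^{2\mu}u_a^2=\int_\GG h^2\big(\varphi_a'^2+\ka^2\varphi_a^2-\varphi_a^p\big)=\frac12\frac{d^2}{da^2}\int_\GG h^2\varphi_a^2 .
\]
The last integral is a bounded function of $a\in\RE$, so its second derivative cannot be positive everywhere. For some $a$, H\"older's inequality then gives $Q_\ka[u_a]\le S_\ka\|u_a\|_p^2$. Lemma \ref{l:freq} i) concludes the proof.
\end{proof}

\begin{remark}[Slower decay]\label{r:decay}
Suppose that $W\le0$ far out on $e_1$ and that $\int_{e_1}e^{\delta x}|W|=\infty$ for every $\delta>0$. Then a ground state exists for every mass, by a comparison of decay rates familiar from \cite{BL}. Indeed, fix $\ka$ and a cutoff $\chi$ supported where $W\le0$ and equal to $1$ near infinity. For large $a$,
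\[
\Delta_\ka[\chi\phi_\ka(\cdot-a)]\le Ce^{-2\ka a}-c\int_a^{a+1}|W| .
\]
The right side is negative for some large $a$, since otherwise $\int_{e_1}e^{\ka x}|W|<\infty$.

Now take the half-line with $\alpha=1$ at the origin, and any such $W\le0$ with $\int(1+x)|W|<1$. From $u(x)^2\le(1+x)(u(0)^2+\|u'\|^2)$ we get $\El[u]\geq c(u(0)^2+\|u'\|^2)$ whenever $u'\in L^2$. A bounded solution of $Hh=0$ has $h'\in L^2$ and $\El[h]=0$, so it vanishes. Thus $H\geq0$ is nonresonant, and yet \Ex\ holds.
\end{remark}

\begin{remark}[Dependence on the power]\label{r:mu}
Attach a terminal edge $e$ to a line. Let $h>0$ be smooth, equal to $1$ on the line and near the junction, and constant near the tip. With $\alpha=0$ and $W=h''/h$, the operator $H$ is nonnegative and transparent, and $\ell_s=\int_eh^s$. Let $h=1/2$ on a part of $e$ of length $64$ and $h=2$ on a part of length $1$, with short monotone transitions. Then $\ell_2,\ell_3,\ell_5$ are close to $20,16,34$. The same operator therefore gives \Non\ for $\mu=1/2$ and \Ex\ for $\mu=3/2$.
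\end{remark}

\begin{remark}[The critical power]\label{r:crit}
Let $\mu=2$ and let Assumption \ref{a:exp} hold. If $E_0>0$, then \Ex\ holds by \cite[Th.~2]{C}. We show that $H\geq0$ implies \Non. Put $\Theta=\|u\|\El[u]^{1/2}$. By \eqref{split} with $\ka=0$ and $q_0\geq0$, we have $u^2\le C\Theta$ on the half-lines. Lemma \ref{l:lin} i) gives $\|u\|_{H^1(\KK)}^2\le C(q_0[u]+u(o_1)^2)$, and so
\[
\|u\|_{L^\infty(\KK)}^2\le C\|u\|_{L^2(\KK)}\|u\|_{H^1(\KK)}\le C\Theta+C\Theta^{1/2}\|u\|_{L^\infty(\KK)} .
\]
Hence $\|u\|_\infty^2\le C\Theta$, and $\|u\|_6^6\le Cm^2\El[u]$ at mass $m$. For small $m$ every function of mass $m$ thus has positive energy. Spreading a function along $e_1$ shows that the infimum is zero, so it is not attained.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACFN} R.~Adami, C.~Cacciapuoti, D.~Finco, and D.~Noja, \emph{Stable standing waves for a NLS on star graphs as local minimizers of the constrained energy}, J. Differ. Equations \textbf{260} (2016), 7397--7415.

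\bibitem{AGS} R.~Adami, I.~Gallo, and D.~Spitzkopf, \emph{Ground states for the NLS on non-compact graphs with an attractive potential}, Netw. Heterog. Media \textbf{20} (2025), 324--344.

\bibitem{ANV} R.~Adami, D.~Noja, and N.~Visciglia, \emph{Constrained energy minimization and ground states for NLS with point defects}, Discrete Contin. Dyn. Syst. B \textbf{18} (2013), 1155--1188.

\bibitem{AST1} R.~Adami, E.~Serra, and P.~Tilli, \emph{NLS ground states on graphs}, Calc. Var. PDE \textbf{54} (2015), 743--761.

\bibitem{AST2} R.~Adami, E.~Serra, and P.~Tilli, \emph{Threshold phenomena and existence results for NLS ground states on metric graphs}, J. Funct. Anal. \textbf{271} (2016), 201--223.

\bibitem{BL} A.~Bahri and Y.~Y.~Li, \emph{On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\RE^N$}, Rev. Mat. Iberoamericana \textbf{6} (1990), 1--15.

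\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{C} C.~Cacciapuoti, \emph{Existence of the ground state for the NLS with potential on graphs}, Contemp. Math. \textbf{717} (2018), 155--172; arXiv:1707.07326.

\bibitem{CFN} C.~Cacciapuoti, D.~Finco, and D.~Noja, \emph{Ground state and orbital stability for the NLS equation on a general starlike graph with potentials}, Nonlinearity \textbf{30} (2017), 3271--3303; arXiv:1608.01506.

\bibitem{Caz} T.~Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes in Mathematics 10, AMS, Providence, 2003.

\bibitem{CL} T.~Cazenave and P.-L.~Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Commun. Math. Phys. \textbf{85} (1982), 549--561.

\bibitem{DST} S.~Dovetta, E.~Serra, and P.~Tilli, \emph{Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. \textbf{385} (2023), 1545--1576.

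\bibitem{Lieb} E.~H.~Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem{MP} D.~Mugnolo and M.~Pl\"umer, \emph{On torsional rigidity and ground-state energy of compact quantum graphs}, Calc. Var. PDE \textbf{62} (2023), Paper No.~27.

\bibitem{TW} J.~C.~Turner and M.~I.~Weinstein, \emph{Resonance-induced nonlinear bound states}, arXiv:2510.19538 (2025).

\end{thebibliography}
\end{document}
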